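\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Quiet colorings of random graphs down to the spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that low-degree polynomials cannot refute the $q$-colorability of $G(n,1/2)$ when $q\ge n^{1/2+\eps}$. This closes the gap between the exponents $1/2$ and $2/3$ left open by Kothari, Vempala, Wein and Xu \cite{KVWX23}. More generally, the threshold for $G(n,p)$ is $q=d^{1/2+o(1)}$ whenever the average degree $d=np\le n/2$ exceeds every power of $\log n$. The proof is a second moment computation for a planted coloring, in which the centering of single edges, which resembles that of the Potts interaction in \cite{Kim26}, is extended to all connected graphs of bounded size.
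\end{abstract}

\section{Introduction and main results}

Let $\QQ$ be the law of the random graph $G(n,p)$, where $p=p(n)\le 1/2$, and put $d=np$. For $d\to\infty$, the chromatic number of this graph is of order $d/\log d$ with high probability \cite{Bol88,Luc91}. Far less can be certified efficiently. Eigenvalue bounds \cite{Hof70} and the Lov\'asz number \cite{CO05} rule out $q$-colorings only for $q$ up to order $\sqrt d$. We ask whether polynomials of low degree in the adjacency matrix can do better.

For a pair $e$ of vertices in $[n]$, let $A_e\in\{0,1\}$ be the corresponding entry of the adjacency matrix and set $a_e=A_e-p$. We identify a subgraph $F$ of the complete graph on $[n]$ with its edge set. Thus $|F|$ is its number of edges, and $v(F)$ is the number of vertices that they cover. Write $a^F=\prod_{e\in F}a_e$. The following notion was introduced in \cite{KVWX23}, where it is called separation.

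\begin{definition}[Refutation]
Let $f=f_n$ be a real polynomial in $(A_e)$ such that $f\ge1$ on every $q$-colorable graph on $[n]$. We say that $f$ strongly refutes $q$-colorability if $\E_\QQ f^2=o(1)$, and that it weakly refutes $q$-colorability if $\E_\QQ f=0$ and $\E_\QQ f^2=O(1)$.
\end{definition}

Refutation is obstructed by a \emph{quiet planting}, that is, a distribution $\PP$ on $q$-colorable graphs whose low moments are close to those of $\QQ$. Closeness is measured by the truncated second moment
\begin{equation}\label{eq:chi}
\chi^2_{\le D}(\PP)=\sum_{F:\,1\le |F|\le D}\frac{(\E_\PP\, a^F)^2}{(p(1-p))^{|F|}}.
\end{equation}
The functions $a^F/(p(1-p))^{|F|/2}$ form an orthonormal basis of $L^2(\QQ)$. By the Cauchy--Schwarz inequality, every polynomial $f$ of degree at most $D$ therefore satisfies
\begin{equation}\label{eq:CS}
(\E_\PP f-\E_\QQ f)^2\le \chi^2_{\le D}(\PP)\,\Var_\QQ f .
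\end{equation}

For $p=1/2$, Kothari, Vempala, Wein and Xu \cite{KVWX23} gave a strong refutation of degree $O(\log n)$ when $q$ is at most a small multiple of $\sqrt n$. They also constructed a quiet planting for $q\ge n^{2/3+\eps}$ and degree $o((\log n/\log\log n)^2)$, and they left the range between the two exponents open. To our knowledge, theirs is the best lower bound in this model. Our main theorem shows that the spectral exponent is the correct one, for dense and sparse graphs alike.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1/2)$. Suppose that $(\log n)^{60/\eps}\le d\le n/2$ and $q\ge d^{1/2+\eps}$. There is a distribution $\PP$ supported on $q$-colorable graphs such that
\[
\chi^2_{\le D}(\PP)=O(d^{-\eps/4})
\]
in each of the following cases:
\[
\text{\rm(i)}\quad D\le\Bigl(\frac{\eps\log n}{48}\Bigr)^2;
\qquad\qquad
\text{\rm(ii)}\quad p\le n^{-\eps}\ \text{ and }\ D\le d^{\eps/30}.
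\]
In particular, no polynomial of degree at most $D$ refutes $q$-colorability, either weakly or strongly.
\end{theorem}

\begin{remark}
For $p=1/2$, the order $\log^2n$ of the degree cannot be improved. Indeed, let $t=\lceil3\log_2n\rceil$. The number of independent sets of size $t$ is a polynomial of degree $\binom t2$ whose second moment under $\QQ$ is $o(1)$, and it is at least $1$ on every $q$-colorable graph with $q\le n/t$.
\end{remark}

The matching upper bound is the usual trace argument, given for $p=1/2$ in \cite{KVWX23}. We include it so that the threshold $q=d^{1/2+o(1)}$ is established over the whole range of $d$.

\begin{proposition}\label{prop:spectral}
Let $\eps$ and $d$ be as in Theorem~\ref{thm:main}. If $q\le d^{1/2-\eps}$, then a polynomial of degree $2\lceil\log n\rceil$ strongly refutes $q$-colorability.
\end{proposition}

\paragraph{Open problems.}
\begin{enumerate}
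\item How far can the factor $d^\eps$ be reduced? Our construction corrects subgraphs with up to $\lceil1/\eps\rceil$ vertices, and we have not tracked the constants as this number grows.
\item Is there an analogue of Theorem~\ref{thm:main} when $d$ is a large constant?
\item Theorem~\ref{thm:main} concerns polynomials, and such bounds do not automatically extend to all efficient algorithms \cite{HW21}. Can the hardness of refuting $n^{1/2+\eps}$-colorability of $G(n,1/2)$ be deduced from the planted clique conjecture?
\end{enumerate}

\subsection{Proof sketch}

Our centering of single edges has a counterpart in the treatment of the Potts spin glass by Kim \cite{Kim26}. There the second moment method fails for the interaction $\1\{\sigma_i=\sigma_j\}$, and succeeds at high temperature once this is replaced by $\1\{\sigma_i=\sigma_j\}-q^{-1}$. For a planted coloring $\sigma$, the same centering is the familiar adjustment of the edge density, and it removes all trees from \eqref{eq:chi}. What remains is a finite obstruction. The copies of a connected graph $K$ that contains a cycle contribute roughly at most $d\,(d/q^2)^{v(K)-1}$, which is small as soon as $v(K)>\lceil1/\eps\rceil$.

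We therefore center every connected graph with at most $\lceil1/\eps\rceil$ vertices. This is impossible if the edges are independent given vertex labels, because the four-cycle then has a positive coefficient (see Appendix~\ref{sec:necessity}). Instead, we resample the edges of an auxiliary copy of $G(n,p)$, biasing each edge by a combination of the signed subgraph counts through it. The coefficients of this combination solve a system of equations that is triangular up to small errors (Lemma~\ref{lem:centering}).

It remains to show that the corrections do not create large moments for other graphs, especially disconnected ones. We expand each moment into diagrams. A diagram vanishes if some auxiliary edge variable occurs in it exactly once, much as gauge symmetry eliminates the odd correlations in \cite{Kim26}. This forces every diagram that links two components to be expensive (Lemma~\ref{lem:cluster}). A component that is linked to no other is either large, and hence harmless, or small, and hence centered.

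\paragraph{Related work.}
The quantity \eqref{eq:chi} comes from the low-degree method \cite{BHKKMP19,HS17}; see \cite{KWB19} for an exposition. The closest construction to ours is that of \cite{KVWX23}, where a second planted partition, into cliques, offsets the triangle count of the planted coloring. The idea of hiding a coloring by cancelling subgraph counts is theirs. Matching finitely many moments is also a standard device in statistical query lower bounds \cite{DKS17}.

Quiet planting was used to study certification in \cite{BKW20}. For random regular graphs of bounded degree, evidence that the spectral bound on the chromatic number is optimal was given in \cite{BBKMW21}.

Sum-of-squares lower bounds for coloring $G(n,1/2)$ with $n^{1/2+\eps}$ colors were proved by Kothari and Manohar \cite{KM21}, for a formulation in which a vertex may receive several colors, and by Potechin and Xu \cite{PX25} for the standard formulation. These results concern a different model of certification, and they produce pseudo-expectations rather than a distribution on colorable graphs.

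\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $n$ is sufficiently large and $C$ denotes a constant that depends only on $\eps$ and may change from line to line. Put $\ell=\lceil1/\eps\rceil$. A connected graph is \emph{small} if it has at most $\ell$ vertices, and \emph{large} otherwise. Let $t(H)=1$ if $H$ is a tree with at least three vertices, and $t(H)=0$ otherwise.

The construction depends on a real vector $u=(u_H)$ indexed by the isomorphism classes of small connected graphs with at least three vertices. For the single edge $K_2$, we fix $u_{K_2}=q/(q-1)$. Set
\[
c_H=u_H\,p^{t(H)}q^{-(v(H)-1)}.
\]
Let $\sigma$ be uniform on $[q]^n$, let $Y$ be the adjacency matrix of an independent copy of $G(n,p)$, and put $y_e=Y_e-p$. We will often use that the $y_e$ are independent and
\begin{equation}\label{eq:y}
\E y_e=0,\qquad \E y_e^2=p(1-p),\qquad |\E y_e^j|\le p\quad\text{for all }j\ge1.
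\end{equation}
For $e=\{i,j\}$, define
\begin{equation}\label{eq:m}
b_e=\sum_{H\ni e}c_H\,y^{H\setminus\{e\}},
\qquad
m_e=-p\,\1\{\sigma_i=\sigma_j\}+\1\{\sigma_i\ne\sigma_j\}\Bigl(\frac{y_e}2+p\,b_e\Bigr).
\end{equation}
The sum is over all small connected subgraphs $H$ of the complete graph on $[n]$ that contain the edge $e$, including $H=\{e\}$. The part of $m_e$ that does not involve $y$ is
\begin{equation}\label{eq:potts}
-p\,\1\{\sigma_i=\sigma_j\}+\frac p{q-1}\1\{\sigma_i\ne\sigma_j\}
=-\frac{pq}{q-1}\bigl(\1\{\sigma_i=\sigma_j\}-q^{-1}\bigr),
\end{equation}
a multiple of the centered Potts interaction.

Let $\widetilde m_e$ be defined like $m_e$, with $b_e$ replaced by the nearest point of $[-1/2,1/2]$. Then $p+\widetilde m_e=0$ if $\sigma_i=\sigma_j$. Otherwise $p+\widetilde m_e$ is within $p/2$ of $(p+Y_e)/2$, so it lies in $[0,1]$. Given $(\sigma,Y)$, include each edge $e$ independently with probability $p+\widetilde m_e$, and let $\PP$ be the law of the resulting graph. Since $\sigma$ is a proper coloring of this graph, $\PP$ is supported on $q$-colorable graphs. Moreover,
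\[
\E_\PP\,a^F=\E\prod_{e\in F}\widetilde m_e .
\]
We work with the untruncated version $M(F)=\E\prod_{e\in F}m_e$. The central estimate is the following.

\begin{proposition}\label{prop:moments}
There is a constant $R=R(\eps)\ge2$ such that, for all large $n$, some $u$ with $\|u\|_\infty\le R$ has the following property. Every graph $F$ with $1\le|F|\le d^{\eps/30}$ satisfies
\[
|M(F)|\le\Phi(F):=p^{|F|/2}\,p^{(|F|-v(F))_+/2}\,n^{-v(F)/2}\,d^{-\eps v(F)/8}.
\]
\end{proposition}

The truncation is handled by a tail bound, which is proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:tail}
If $\|u\|_\infty\le R$, then the probability that $\max_e|b_e|>1/2$ is at most $n^2\exp(-d^{\eps/5})$.
\end{lemma}

We first deduce the theorem from these two statements.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Take $u$ from Proposition~\ref{prop:moments}. Since $d^{\eps/30}\ge\log^2n$, we have $D\le d^{\eps/30}$ in both cases. Let $1\le|F|\le D$. The deterministic bounds $|\widetilde m_e|\le1$ and $|m_e|\le n^\ell$, together with Lemma~\ref{lem:tail}, give
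\[
|\E_\PP\,a^F-M(F)|\le2n^{\ell D+2}\exp(-d^{\eps/5})\le n^{-3D}\le\Phi(F).
\]
Here we used $D\log n\le d^{\eps/20}$, and then $p\ge1/n$ and $v(F)\le2D$. Hence $|\E_\PP\,a^F|\le2\Phi(F)$. There are at most $n^v$ vertex sets of size $v$, and $1-p\ge1/2$, so
\begin{equation}\label{eq:sum}
\chi^2_{\le D}(\PP)\le4\sum_{v=2}^{2D}d^{-\eps v/4}S_v,
\qquad
S_v:=\sum_{j=1}^D\binom{N}{j}2^jp^{(j-v)_+},\quad N:=\binom v2 .
\end{equation}

We claim that $S_v\le d^{\eps v/8}$. In case (ii), we have $2N\le4D^2$ and $4D^2p\le1$. Therefore
\[
S_v\le D(4D^2)^v\le(4D^3)^v\le d^{\eps v/8}.
\]
Case (i) with $d\le\sqrt n$ is contained in case (ii). In case (i) with $d>\sqrt n$, put $J=\min\{D,N\}$ and $z=\sqrt{J/N}\le1$. Then
\[
S_v\le2^Jz^{-J}(1+z)^N\le\exp(J+J/z+zN)\le\exp(3\sqrt{JN})\le\exp(3v\sqrt D).
\]
This proves the claim, because $3\sqrt D\le\eps(\log n)/16\le\eps(\log d)/8$. By \eqref{eq:sum}, we conclude that $\chi^2_{\le D}(\PP)=O(d^{-\eps/4})$.

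Finally, if $f$ has degree at most $D$ and $f\ge1$ on all $q$-colorable graphs, then \eqref{eq:CS} gives
\[
1\le\E_\PP f\le\E_\QQ f+o(1)\sqrt{\Var_\QQ f}.
\]
This excludes both weak and strong refutation.
\end{proof}

We now turn to Proposition~\ref{prop:moments}, beginning with the expansion of $M(F)$. For a connected graph $K$, let $Z_K=\E_\sigma\prod_{e\in K}m_e$, which is a polynomial in $y$. Distinct components of $F$ involve disjoint coordinates of $\sigma$, so
\begin{equation}\label{eq:factor}
M(F)=\E\prod_{K}Z_K,
\end{equation}
where $K$ runs over the components of $F$.

A \emph{diagram} $\Delta$ on a connected graph $K$ consists of the following data.
\begin{itemize}
\item A partition $\pi$ of the vertex set of $K$. The edges of $K$ that lie within a class of $\pi$ are \emph{monochromatic}.
\item For each remaining edge $e$ of $K$, one of two choices. Either $e$ is declared \emph{plain}, or it is the \emph{root} of a \emph{gadget} $H_e$, which is a small connected graph containing $e$ with vertices anywhere in $[n]$.
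\end{itemize}
Gadgets with different roots are regarded as different, even if they coincide as graphs. The monomial and the coefficient of $\Delta$ are
\[
y^\Delta=\prod_{e\text{ plain}}y_e\prod_{e\text{ root}}y^{H_e\setminus\{e\}},
\qquad
\alpha(\Delta)=\rho(\pi)\prod_{e\text{ monochromatic}}(-p)\prod_{e\text{ plain}}\frac12\prod_{e\text{ root}}p\,c_{H_e},
\]
where $\rho(\pi)$ is the probability that $\sigma$ induces the partition $\pi$. Note that $\rho(\pi)\le\prod_{B\in\pi}q^{-(|B|-1)}$. Conditioning on the induced partition and multiplying out \eqref{eq:m}, we obtain
\begin{equation}\label{eq:expansion}
Z_K=\sum_\Delta\alpha(\Delta)\,y^\Delta .
\end{equation}
Call $\Delta$ \emph{bare} if it has no plain edge and all its gadgets are single edges. The bare diagrams add up to the expectation of the product of \eqref{eq:potts} over the edges of $K$. If $K$ is a tree, this expectation is zero, as one sees by averaging over the color of a leaf. \emph{From now on, we omit the bare diagrams from \eqref{eq:expansion} whenever $K$ is a tree.}

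A diagram on a general graph $F$ is a choice of one diagram on each component. Its monomial and coefficient are the corresponding products. It is \emph{admissible} if no variable $y_e$ has exponent exactly one in its monomial, and no tree component carries a bare diagram. Let $U$ be the union of $F$ and all the gadgets. The vertices of $U$ that do not belong to $F$ are \emph{auxiliary}. The \emph{blocks} of the diagram are the classes of the partitions and the vertex sets of the gadgets. We use the parameters
\begin{align*}
L&=\sum_{\text{blocks }B}(|B|-1), & w&=\text{the number of auxiliary vertices},\\
x&=|U\setminus F|, & \tau&=\sum_{e\text{ root}}t(H_e).
\end{align*}
The connected components of $U$ are called \emph{clusters}. Each block lies in a single cluster, so the four parameters are defined for each cluster and add up over the clusters.

Each monochromatic edge and each root contributes a factor $p$ to the coefficient. The variable of each plain edge, and of each edge of $U\setminus F$, occurs in the monomial. Thus, if $s(\Delta)$ is the number of distinct variables in $y^\Delta$, then
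\begin{equation}\label{eq:weight}
|\alpha(\Delta)|\,p^{s(\Delta)}\le q^{-L}p^{|F|+x+\tau}\prod_{e\text{ root}}|u_{H_e}| .
\end{equation}
The last product has at most $L$ factors.

Diagrams are easy to count. On a fixed set of $N$ vertices, there are at most $(CN^2)^j$ ways to specify either a class or a rooted gadget with $j+1\ge2$ vertices. Summing over the compositions of $L$, there are at most $(CN^2)^L$ sequences of such objects with $\sum_B(|B|-1)=L$. A diagram is determined by its non-singleton classes and its rooted gadgets, and $U$ has at most $\ell|F|$ vertices. After choosing the auxiliary vertices, we find that
\begin{equation}\label{eq:count}
\#\{\text{diagrams on $F$ with given $L$ and $w$}\}\le n^w(C|F|^2)^L .
\end{equation}

The next lemma is the combinatorial core of the proof. The gain of one unit in $L$ when $r\ge2$ is what controls disconnected graphs.

\begin{lemma}\label{lem:cluster}
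Consider a cluster of an admissible diagram on $F$. Suppose that it contains $r$ components of $F$, with $v$ vertices in total, and let $L,w,x,\tau$ be the parameters of this cluster.
\begin{enumerate}
\item[\rm(a)] We have $L\ge v+2w-1$. If $r\ge2$, then $L\ge v+2w$.
\item[\rm(b)] We have $x\ge w+r-1$. If $r=1$ and the component of $F$ is a tree, then $x+\tau\ge w+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the set of vertices of $F$ in the cluster, and let $W$ be the set of its auxiliary vertices. Admissibility has two consequences.

First, both ends of each edge of $F$ lie in a common block. This is clear for monochromatic edges and for roots. The variable of a plain edge must occur a second time, so that edge belongs to a gadget.

Second, each edge of $U\setminus F$ belongs to at least two gadgets. In particular, the number $\deg z$ of gadgets containing a vertex $z\in W$ is at least two.

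Every block meets $V$, and
\begin{equation}\label{eq:L}
L=\sum_B(|B\cap V|-1)+\sum_{z\in W}\deg z .
\end{equation}
Let $V_1,\dots,V_g$ be the connected components of the hypergraph on $V$ whose hyperedges are the sets $B\cap V$. By the first consequence above, each $V_i$ is a union of components of $F$. If the hyperedges are inserted one at a time, then $B\cap V$ lowers the number of components by at most $|B\cap V|-1$. Hence
\begin{equation}\label{eq:forest}
\sum_B(|B\cap V|-1)\ge v-g,
\end{equation}
and the inequality is strict if two blocks share two vertices of $V$.

Suppose that $g=1$, which is always so if $r=1$. Then \eqref{eq:L} and \eqref{eq:forest} give $L\ge v+2w-1$. Assume for a contradiction that equality holds and $r\ge2$. Then $\deg z=2$ for all $z\in W$, and no two blocks share two vertices of $V$. Take a shortest path in the cluster that joins two distinct components of $F$. Its interior vertices lie in $W$ and its edges lie outside $F$. Its first edge belongs to two gadgets. Each interior vertex belongs to only two gadgets, while each edge of the path belongs to at least two. So the same two gadgets contain the whole path. They then share its two endpoints, a contradiction.

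Suppose now that $g\ge2$. Say that a gadget has type $i$ if its vertices in $V$ lie in $V_i$. For each $i$, take a shortest path in the cluster from $V_i$ to $V\setminus V_i$. Again its interior vertices lie in $W$ and its edges lie outside $F$. Let $z_i$ be the first vertex on this path that belongs to a gadget of a type other than $i$. It is not the initial vertex. It also comes before the final vertex, because the last edge belongs to a gadget of another type. Hence $z_i\in W$.

The edge of the path that enters $z_i$ belongs to at least two gadgets. These contain the preceding vertex, so they have type $i$. Thus $z_i$ lies in two gadgets of type $i$ and in a gadget of another type. If a vertex $z$ equals $z_i$ for exactly $k\ge1$ indices $i$, it follows that
\[
\deg z\ge\max\{3,2k\}\ge2+k .
\]
Therefore $\sum_{z\in W}\deg z\ge2w+g$. By \eqref{eq:L} and \eqref{eq:forest}, we get $L\ge v+2w$. This proves (a).

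For (b), contract each of the $r$ components of $F$ to a point. The $x$ edges outside $F$ connect the resulting $r+w$ points, so $x\ge w+r-1$. Now let $r=1$, and let the component be a tree. If all its gadgets were single edges, then admissibility would exclude plain edges, and the diagram on this tree would be bare. So some gadget has at least three vertices. If this gadget is a tree, then $\tau\ge1$. Otherwise the cluster contains a cycle, so its $v-1+x$ edges are at least as many as its $v+w$ vertices. In both cases $x+\tau\ge w+1$.
\end{proof}

We can now choose $u$ so that all small connected graphs are centered simultaneously.

\begin{lemma}\label{lem:centering}
There is a constant $R=R(\eps)\ge2$ such that, for all large $n$, some $u$ with $\|u\|_\infty\le R$ satisfies $M(K)=0$ for every small connected graph $K$.
\end{lemma}

\begin{proof}
If $K$ is a single edge, then $M(K)=0$ for every $u$, by \eqref{eq:y} and \eqref{eq:potts}. Let $K$ be connected with $3\le v\le\ell$ vertices, and put
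\[
\Psi_K(u)=q^{v-1}p^{-|K|-t(K)}M(K).
\]
This is a polynomial in $u$. By \eqref{eq:y}, only admissible diagrams contribute to $M(K)=\sum_\Delta\alpha(\Delta)\E y^\Delta$, and $|\E y^\Delta|\le p^{s(\Delta)}$. Each diagram has a single cluster, with $r=1$. Lemma~\ref{lem:cluster}(b) gives $x+\tau-t(K)\ge w$. By \eqref{eq:weight}, the contribution of a diagram to $\Psi_K$ is therefore at most
\begin{equation}\label{eq:single}
q^{-(L-v+1)}p^w\prod_{e\text{ root}}|u_{H_e}|
\end{equation}
in absolute value. Furthermore, $L-v+1\ge2w$ by Lemma~\ref{lem:cluster}(a).

Consider first the diagrams with $L\ge v$. There are boundedly many possible pairs $(L,w)$, and $O(n^w)$ diagrams for each. Since
\[
d^wq^{-(L-v+1)}\le(\sqrt d/q)^{L-v+1}\le d^{-\eps},
\]
these diagrams contribute $O(d^{-\eps})$ in total, uniformly for $u$ in any fixed bounded set.

The remaining diagrams have $L=v-1$ and $w=0$. Their number is at most a constant $C_v$ that depends only on $v$. Suppose that one of them has a gadget $H_e$ with at least $v$ vertices. Then there is no other gadget, $\pi$ consists of singletons, and all edges of $K$ other than $e$ are plain. Admissibility forces $H_e=K$. Summing over the root $e$, these diagrams contribute exactly $\gamma_Ku_K$, where
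\[
\gamma_K=|K|\Bigl(\frac{1-p}2\Bigr)^{|K|-1}\prod_{i=0}^{v-1}\Bigl(1-\frac iq\Bigr)\ge4^{-v^2}
\]
for large $n$. Every other diagram with $L=v-1$ has at most $v-1$ gadgets, each with fewer than $v$ vertices.

Define $R_2=2$ and $R_v=R_{v-1}+4^{v^2}(C_vR_{v-1}^v+1)$ for $3\le v\le\ell$. Note that $u_{K_2}\le R_2$. On the box $\{u:|u_H|\le R_{v(H)}\text{ for all }H\}$, the preceding estimates and \eqref{eq:single} give
\[
|\Psi_K(u)-\gamma_Ku_K|\le C_vR_{v-1}^v+O(d^{-\eps})<\gamma_KR_v
\]
for large $n$. So $\Psi_K$ is positive on the face $u_K=R_v$ and negative on the face $u_K=-R_v$.

The Poincar\'e--Miranda theorem \cite{Kul97} states that a continuous map from a box in $\mathbb R^J$ to $\mathbb R^J$ has a zero if, for each $j$, its $j$th coordinate has opposite signs on the two faces orthogonal to the $j$th axis. Applying it to $(\Psi_K)_K$ proves the lemma with $R=R_\ell$.
\end{proof}

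\begin{proof}[\bf Proof of Proposition~\ref{prop:moments}]
Take $u$ from Lemma~\ref{lem:centering}. For a diagram $\Delta$ on a component $K$ of $F$, put
\[
X_\Delta=\begin{cases}y^\Delta-\E y^\Delta&\text{if $K$ is small},\\ y^\Delta&\text{if $K$ is large}.\end{cases}
\]
Since $\E Z_K=0$ for small $K$, we have $Z_K=\sum_\Delta\alpha(\Delta)X_\Delta$ for every component. By \eqref{eq:factor},
\begin{equation}\label{eq:centered}
M(F)=\sum_{\Delta=(\Delta_K)_K}\alpha(\Delta)\,\E\prod_KX_{\Delta_K}.
\end{equation}
Multiplying out the last expectation gives at most $2^{v(F)/2}$ terms. Up to sign, each is a product of expectations of monomials whose product is $y^\Delta$. By \eqref{eq:y}, each term has absolute value at most $p^{s(\Delta)}$, and all of them vanish unless $\Delta$ is admissible.

If a small component $K$ is the only component of $F$ in its cluster, then $X_{\Delta_K}$ is centered and independent of the other factors, so the expectation vanishes. We may therefore restrict \eqref{eq:centered} to admissible diagrams in which \emph{every cluster has $r\ge2$ or contains a single large component of $F$}.

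Fix such a diagram and one of its clusters. Let $v,r,L,w,x,\tau$ refer to this cluster, and let $k$ be the number of edges of $F$ in it. Using $d=np$, we write
\begin{equation}\label{eq:rewrite}
n^wq^{-L}p^{k+x+\tau}=p^{k/2}n^{-v/2}\cdot d^{v/2+w}q^{-L}\cdot p^h,
\qquad h:=\frac{k-v}2+x+\tau-w .
\end{equation}
We claim that
\begin{equation}\label{eq:claims}
d^{v/2+w}q^{-L}\le d^{-\eps L/2}
\qquad\text{and}\qquad
h\ge\frac{(k-v)_+}2 .
\end{equation}
If $r\ge2$, then Lemma~\ref{lem:cluster}(a) gives $d^{v/2+w}q^{-L}\le d^{-\eps L}$. If $r=1$, it gives the bound $d^{1/2-\eps L}$. In that case the component is large, so $L\ge v-1\ge\ell\ge1/\eps$. This proves the first inequality.

The second inequality follows from $x\ge w$ when $k\ge v$. Suppose that $k<v$. If $r\ge2$, then $k\ge v-r$ and Lemma~\ref{lem:cluster}(b) give $h\ge-r/2+r-1\ge0$. If $r=1$, then the component is a tree, and the same lemma gives $h\ge1/2$. This proves \eqref{eq:claims}.

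Now multiply \eqref{eq:rewrite} over the clusters, and let $L,w,x,\tau$ again refer to the whole diagram. Since $(\cdot)_+$ is subadditive, we obtain
\[
n^wq^{-L}p^{|F|+x+\tau}\le p^{|F|/2}\,p^{(|F|-v(F))_+/2}\,n^{-v(F)/2}\,d^{-\eps L/2}.
\]
Lemma~\ref{lem:cluster}(a) also shows that $L\ge v(F)/2$ and $w\le L$. We insert \eqref{eq:weight} and \eqref{eq:count} into \eqref{eq:centered}. The factors $2^{v(F)/2}$ and $R^L$, and the number of choices for $w$, are absorbed into $C^L$. This yields
\[
|M(F)|\le p^{|F|/2}\,p^{(|F|-v(F))_+/2}\,n^{-v(F)/2}\sum_{L\ge v(F)/2}\bigl(C|F|^2d^{-\eps/2}\bigr)^L .
\]
As $|F|\le d^{\eps/30}$, we have $C|F|^2d^{-\eps/2}\le d^{-\eps/3}$ for large $n$. The series is then at most $2d^{-\eps v(F)/6}\le d^{-\eps v(F)/8}$, as required.
\end{proof}

\section{Proof of Proposition~\ref{prop:spectral}}

\begin{proof}[\bf Proof of Proposition~\ref{prop:spectral}]
Let $\bar A$ be the symmetric matrix with zero diagonal and off-diagonal entries $a_e$. Put $k=\lceil\log n\rceil$ and
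\[
f=(2q/d)^{2k}\Tr\bar A^{2k}.
\]
A $q$-colorable graph has an independent set of some size $s\ge n/q\ge2$. The Rayleigh quotient of $\bar A$ at the indicator of this set equals $-p(s-1)\le-d/(2q)$. Hence $f\ge1$ on such graphs.

To bound $\E_\QQ f^2$, we count closed walks as in \cite{FK81}. A closed walk of length $4k$ contributes to $\E_\QQ\Tr\bar A^{4k}$ only if it traverses each of its edges at least twice. If such a walk visits $j+1$ vertices, then it has at least $j$ distinct edges. So $j\le2k$, and its contribution is at most $p^j$ in absolute value. There are at most $n^{j+1}(j+1)^{4k}$ such walks. Therefore
\[
\E_\QQ\Tr\bar A^{4k}\le n\,d^{2k}(2k+1)^{4k+1}.
\]
Since $(\Tr\bar A^{2k})^2\le n\Tr\bar A^{4k}$ and $d^\eps\ge(\log n)^{60}$, we conclude that
\[
\E_\QQ f^2\le(2k+1)\,n^2\bigl(2(2k+1)d^{-\eps}\bigr)^{4k}=o(1).\qedhere
\]
\end{proof}

\appendix

\section{Necessity of dependence between edges}\label{sec:necessity}

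We explain why the auxiliary graph $Y$ is needed. Call $\PP$ a \emph{vertex-label planting} if it arises as follows. The vertices receive i.i.d.\ labels $\xi_i$ with some law $\mu$, and each label determines a color in $[q]$. Given the labels, the edges are independent and $\E[a_{\{i,j\}}\mid\xi]=T(\xi_i,\xi_j)$ for a symmetric measurable kernel $T$. This kernel equals $-p$ on pairs of labels with the same color.

The ordinary planted coloring and the distribution of \cite{KVWX23} are of this kind. The four-cycle obstruction below is already present in the latter example, and we record it in general only to motivate our construction.

\begin{lemma}
Every vertex-label planting satisfies $\chi^2_{\le4}(\PP)\ge3\binom n4p^4q^{-6}$. This diverges if $q=o(d^{2/3})$.
\end{lemma}

\begin{proof}
View $T$ as a self-adjoint operator on $L^2(\mu)$. Let $\mu_c$ be the probability of the color $c$. For $\mu_c>0$, let $\phi_c$ be the normalized indicator of the labels with this color. The $\phi_c$ are orthonormal, and $\langle\phi_c,T\phi_c\rangle=-p\mu_c$. For a four-cycle $F$, Jensen's inequality gives
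\[
\E_\PP\,a^F=\Tr T^4\ge\sum_c\langle\phi_c,T^4\phi_c\rangle\ge\sum_c\langle\phi_c,T\phi_c\rangle^4=p^4\sum_c\mu_c^4\ge p^4q^{-3}.
\]
The claim follows by keeping only the $3\binom n4$ four-cycles in \eqref{eq:chi}.
\end{proof}

\section{Deferred proof}\label{sec:deferred}

\begin{proof}[\bf Proof of Lemma~\ref{lem:tail}]
Fix $e$ and put $k=\lceil d^{\eps/5}\rceil$. Expand $\E b_e^{2k}$ as a sum over sequences $(H_1,\dots,H_{2k})$ of small connected graphs containing $e$. For such a sequence, let $L=\sum_i(v(H_i)-1)$, and let $w$ be the number of vertices of $\bigcup_iH_i$ other than the two ends of $e$.

By \eqref{eq:y}, the corresponding term vanishes unless every edge of the union other than $e$ belongs to at least two of the $H_i$. In that case each of the $w$ vertices also belongs to at least two of them, so $L\ge2k+2w$. The union is connected, so it has at least $w$ edges besides $e$. The term is therefore at most $R^Lq^{-L}p^w$ in absolute value.

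The union has at most $2k\ell$ vertices. The argument for \eqref{eq:count} then shows that there are at most $n^w(Ck^2)^L$ sequences with given $L$ and $w$. Since $d^wq^{-L}\le d^{-\eps L}$ for $w\le L/2$, we obtain
\[
\E b_e^{2k}\le\sum_{L\ge2k}\bigl(Ck^2d^{-\eps}\bigr)^L\le2d^{-\eps k},
\]
where we used $Ck^2\le d^{\eps/2}$. By Markov's inequality, the probability that $|b_e|>1/2$ is at most $2\cdot4^kd^{-\eps k}\le\exp(-k)$. A union bound over $e$ completes the proof.
\end{proof}

\end{document}
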